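\documentclass[amssymb,twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,mathtools}
\usepackage{bm}

\begin{document}

\title{A sharp $k^{-2}$ bound on the energy spectrum left by the decay of a giant vortex in a two-dimensional superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations have suggested that the decay of a giant vortex generates a Kolmogorov $k^{-5/3}$ inverse cascade. We study the resulting $N$ same-signed vortices in the dissipative point-vortex model and prove that their time-averaged spectrum lies, in the mean over wave numbers, below a $k^{-2}$ law plus the $k^{-1}$ spectrum of isolated vortices. The bound holds for every $N$, every initial arrangement and every positive friction, and an exact solution attains it up to a numerical factor. At a given fraction of the friction time, an energy-containing Kolmogorov range therefore stays of bounded width however large the charge. For $N\to\infty$ we find the coefficient of the $k^{-2}$ tail exactly, show that it comes from vortex sheets alone, and bound it by the dissipation rate with the optimal constant.
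\end{abstract}

\maketitle

In a two-dimensional (2D) classical fluid, the joint conservation of energy and enstrophy sends energy towards large scales, and a steady inverse cascade has the Kolmogorov spectrum $E(k)\sim k^{-5/3}$ \cite{Fjortoft,Kraichnan}. In a 2D superfluid the vorticity is carried by quantized vortices. Their cores give a $k^{-3}$ law above the inverse healing length $1/\xi$, while the spectrum at smaller $k$ is set by their positions \cite{Bradley}. A $k^{-5/3}$ range arises from fractal clusters, in which the distances $r$ between same-signed vortices are distributed as $r^{-1/3}$ \cite{Novikov,Bradley,Skaugen17}. Santos, Bagnato and dos Santos \cite{Santos} simulated the decay of giant vortices of charge up to $60$, found clusters and a range resembling the Kolmogorov law, and interpreted them as an inverse cascade. Later work showed through continuum theory, simulations and experiment that friction eventually turns a same-signed cluster into a uniform expanding disc \cite{Stockdale}, and continuum equations have been derived rigorously for flows of bounded vorticity \cite{Serfaty}. These results give no bound on the spectrum of finitely many vortices, and they leave open whether a larger charge buys a wider Kolmogorov range.

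In this Letter, we prove that it does not, within the standard point-vortex description. For vortices of one sign, the rate of frictional dissipation is a sum of nonnegative contributions from pairs and triangles. This limits clustering on all scales at once and makes $k^{-2}$ the shallowest law that an energy-containing range can sustain. No closure, randomness or continuum approximation enters the bound. The triangle identity is due to Melnikov and is a basic tool in the theory of the Cauchy integral \cite{Melnikov,MV}. To our knowledge it has not been applied to vortex spectra. The $k^{-2}$ spectrum of a given vortex sheet is classical \cite{Townsend}; what is new is that it bounds every solution.

A giant vortex of winding number $\kappa$ is unstable, and for large $\kappa$ simulations show it splitting through sheet-like rows of singly-charged vortices \cite{Kuopanportti}. We take up the evolution once $N=\kappa\geq2$ such vortices have formed, and make no assumption about their positions $z_j$ except that they are distinct. Points of the plane are written as complex numbers, a dot denotes the Euclidean scalar product, and $z_{jl}=z_j-z_l$, $r_{jl}=|z_{jl}|$. With $\hbar$, the atomic mass and the background density set to one, the vortices move according to
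\begin{equation}\label{pv}
\frac{dz_j}{dt}=(i+\gamma)\,b_j,\qquad b_j=\sum_{l\neq j}\frac{z_{jl}}{r_{jl}^2},
\end{equation}
where $\gamma>0$ is the mutual friction. This is the reduction of the dissipative Gross-Pitaevskii equation (dGPE) for well-separated cores \cite{Tornkvist,Billam}. It becomes exact at fixed $N$ as $\xi\to0$ with suitably scaled damping \cite{Kurzke,Miot}. All our statements concern Eq.~(\ref{pv}). The trap is discussed at the end.

The centroid is conserved and we place it at the origin. Let $R^2=N^{-1}\sum_j|z_j|^2$, and let $H=-2\pi\sum_{j<l}\ln r_{jl}$ be the interaction energy. Pairing the terms of $b_j$ gives $\sum_jb_j\cdot z_j=N(N-1)/2$ and $\sum_j(ib_j)\cdot z_j=0$, so that
\begin{gather}
R^2(t)=R_0^2+\gamma(N-1)t,\label{R}\\
\frac{dH}{dt}=-2\pi\gamma W,\qquad W\equiv\sum_j|b_j|^2.\label{H}
\end{gather}
Since $H$ decreases and $R$ stays finite, collisions do not occur and the solution exists for all $t>0$. The friction time $t_0$ and the parameter $\tau$ are defined by
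\begin{equation}\label{tau}
t_0=\frac{R_0^2}{\gamma(N-1)},\qquad \tau=1+\frac{t_0}{t}.
\end{equation}
We also need the geometric mean $\Lambda$ of $r_{jl}^2$ over all pairs. We set $L=\ln72$ if $\Lambda(0)\geq R_0^2/18$, and $L=\ln(72\tau)$ otherwise. A regular ring has $\Lambda=N^{2/(N-1)}R^2$ and is well inside the first case.

The incompressible kinetic energy spectrum is \cite{Novikov,Bradley}
\begin{equation}\label{E}
E(k)=\frac{\pi}{k}\Big\langle\Big|\sum_je^{i\mathbf{k}\cdot z_j}\Big|^2\Big\rangle=\frac{\pi}{k}\sum_{j,l}J_0(kr_{jl}),
\end{equation}
where the brackets average over the direction of $\mathbf{k}$. Ordered configurations produce Bragg peaks, so we measure the spectrum through its compensated mean
\begin{equation}\label{A}
A(q)=\frac1q\int_0^qk^2E(k)\,dk .
\end{equation}
This quantity is constant for a $k^{-2}$ law, grows as $q^{1/3}$ for the Kolmogorov law, and equals $\pi Nq/2$ for the self-terms $j=l$. An overbar denotes the time average over $[t/2,t]$.

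Our main result is that every configuration satisfies
\begin{equation}\label{inst}
A(q)\leq4.3\,Nq+14\sqrt{NW},
\end{equation}
and that every solution of Eq.~(\ref{pv}) satisfies
\begin{equation}\label{main}
\overline{A}(q)\leq4.3\,Nq+10\sqrt{\tau L}\,\frac{N^2}{R(t)}
\end{equation}
for all $q>0$ and $t>0$. The friction enters only through $t/t_0$.

The consequence for a Kolmogorov range is the following. Suppose that, for some $k_1\geq1/R(t)$ and $\varphi>0$,
\begin{equation}\label{K41}
\overline{E}(k)\geq\varphi N^2k_1^{2/3}k^{-5/3}\quad\text{for }k_1\leq k\leq Mk_1 .
\end{equation}
Here $\varphi$ compares the energy at the outer scale of the range with the energy scale $N^2$ of the whole cluster. Then
\begin{equation}\label{width}
M<M_*\equiv\big(17\sqrt{\tau L}/\varphi\big)^3\quad\text{whenever }N\geq M_* .
\end{equation}
Thus at fixed $t/t_0$ and $\varphi$ the width $M$ cannot grow with the charge.

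For large charge the tail can be identified exactly. Take a sequence of configurations with $N\to\infty$, rescaled to $R=1$, for which $W\leq DN^3$ with $D$ fixed. We show below that this holds with $D=\tau L/2\eta$ during all but a fraction $\eta$ of $[t/2,t]$. Along a subsequence, $N^{-1}\sum_j\delta_{z_j}$ converges weakly to a probability measure $\nu$. We prove that $\nu$ is the sum of two parts. One is a vortex sheet of strength $\lambda$ per unit length $ds$ on a rectifiable set $\Gamma$, that is, a possibly empty set covered up to zero length by countably many Lipschitz curves. The other has zero mass per unit length at almost all of its points. Moreover,
\begin{equation}\label{tail}
\lim_{q\to\infty}\lim_{N\to\infty}\frac{A(q)}{N^2}=2\pi\int_\Gamma\lambda^2\,ds\leq2\sqrt{3D},
\end{equation}
and the constant $2\sqrt3$ is optimal. So the tail is $k^{-2}$ in the mean if sheets are present, and steeper if they are not.

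To derive these results, assign a weight $c_j\geq0$ to each vortex and define
\begin{equation}
b_j^c=\sum_{l\neq j}c_l\frac{z_{jl}}{r_{jl}^2},\qquad W[c]=\sum_jc_j|b_j^c|^2 .
\end{equation}
Expanding the square gives pair terms and triangle terms. Consider a triangle with squared sides $s_1,s_2,s_3$, area $\Delta$ and circumradius $\varrho$. By the law of cosines, the vertex opposite to $s_1$ contributes $(s_2+s_3-s_1)/s_2s_3$ times the product of the three weights. By Heron's formula, these fractions add up to $16\Delta^2/s_1s_2s_3=\varrho^{-2}$. This is Melnikov's identity \cite{Melnikov},
\begin{equation}\label{mel}
W[c]=\sum_{j\neq l}\frac{c_jc_l^2}{r_{jl}^2}+\sum_{j<l<n}\frac{c_jc_lc_n}{\varrho_{jln}^2},
\end{equation}
with $\varrho=\infty$ for collinear points. Every term is nonnegative, so the surrounding vortices can never cancel the dissipation of a subcluster. For any vector field $X$, pairing terms also gives
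\begin{equation}\label{vir}
\sum_jc_jb_j^c\cdot X(z_j)=\frac12\sum_{j\neq l}c_jc_l\frac{[X(z_j)-X(z_l)]\cdot z_{jl}}{r_{jl}^2}.
\end{equation}
With $X(z)=z-a$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{cs}
\frac12\sum_{j\neq l}c_jc_l\leq W[c]^{1/2}\Big(\sum_jc_j|z_j-a|^2\Big)^{1/2}.
\end{equation}

We now choose the Gaussian window $c_j=e^{-q^2|z_j-a|^2/2}$ and integrate over its center $a$. Direct integration gives
\begin{equation*}
\int c_jc_l\,d^2a=\frac{\pi e^{-q^2r_{jl}^2/4}}{q^2},\quad\int c_j|z_j-a|^2d^2a=\frac{4\pi}{q^4}.
\end{equation*}
By H\"older's inequality, any product of three weights has integral at most $\int c_j^3\,d^2a=2\pi/3q^2$. Equation (\ref{mel}) therefore gives $\int W[c]\,d^2a\leq2\pi W/3q^2$. Integrating Eq.~(\ref{cs}) and using the Cauchy-Schwarz inequality in $a$, we obtain
\begin{equation}\label{key}
\Phi(q)\equiv\sum_{j\neq l}e^{-q^2r_{jl}^2/4}\leq\frac Bq,\qquad B=\sqrt{\frac{32NW}{3}} .
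\end{equation}
The number of pairs closer than $r$ is thus bounded by a multiple of $Br$, whereas the fractal clusters of Refs.~\cite{Novikov,Bradley} need it to scale as $r^{2/3}$. The spectrum is related to $\Phi$ by $\int_0^\infty kJ_0(kr)e^{-k^2/q^2}dk=\frac12q^2e^{-q^2r^2/4}$, which gives
\begin{equation}\label{lap}
\int_0^\infty k^2E(k)\,e^{-k^2/q^2}dk=\frac{\pi q^2}{2}\,[N+\Phi(q)].
\end{equation}
Since $E\geq0$ and the Gaussian is at least $1/e$ for $k\leq q$, we find $A(q)\leq\frac12\pi e(Nq+B)$. This proves Eq.~(\ref{inst}).

Next we bound the dissipation. By Eq.~(\ref{H}) and the inequality of arithmetic and geometric means,
\begin{equation}\label{Lam}
\frac{d\ln\Lambda}{dt}=\frac{4\gamma W}{N(N-1)},\qquad\Lambda\leq\frac{2NR^2}{N-1}\leq4R^2 .
\end{equation}
A lower bound on $\Lambda$ comes from Eq.~(\ref{key}) itself. With $q_0=B/N(N-1)$, the average of $e^{-q^2r_{jl}^2/4}$ over pairs is at most $\min(1,q_0/q)$. We average over pairs the formula
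\begin{equation*}
\int_0^\infty\!\big[e^{-q^2r^2/4}-\theta(q_0-q)\big]\frac{dq}{q}=-\frac12\Big(C_E+\ln\frac{q_0^2r^2}{4}\Big),
\end{equation*}
where $\theta$ is the step function and $C_E$ is Euler's constant. The averaged left side is at most $\int_{q_0}^\infty q_0q^{-2}dq=1$. Hence $q_0^2\Lambda\geq4e^{-2-C_E}$, or $W\Lambda\geq\frac38e^{-2-C_E}N(N-1)^2$. Inserting this in Eq.~(\ref{Lam}) and using $\frac32e^{-2-C_E}>\frac19$ gives
\begin{equation}\label{low}
\Lambda(t)\geq\Lambda(0)+\gamma(N-1)t/9 .
\end{equation}
By Eqs.~(\ref{R}) and (\ref{tau}), $\gamma(N-1)t=R^2(t)/\tau$. Therefore $\Lambda(t/2)\geq R^2(t)/18\tau$ always, and $\Lambda(t/2)\geq R^2(t)/18$ if $\Lambda(0)\geq R_0^2/18$. In both cases $\ln[\Lambda(t)/\Lambda(t/2)]\leq L$, and integration of Eq.~(\ref{Lam}) gives
\begin{equation}\label{Wbar}
\overline{W}\leq\frac{N(N-1)L}{2\gamma t}\leq\frac{\tau L}{2}\,\frac{N^3}{R^2(t)} .
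\end{equation}
Averaging Eq.~(\ref{inst}) in time and using the concavity of the square root proves Eq.~(\ref{main}). Since $R$ increases with time, Markov's inequality applied to Eq.~(\ref{Wbar}) also gives the value of $D$ quoted above.

For the width, note that $E\leq\pi N^2/k$ forces $\varphi\leq\pi$. As $\sqrt{\tau L}>2.06$, it follows that $M_*^{1/3}>11$. If Eq.~(\ref{K41}) held with $M\geq M_*$, then at $q=M_*k_1$
\begin{equation*}
\frac{\overline A(q)}{N^2k_1}\geq\frac34\varphi M_*^{1/3}\big(1-M_*^{-4/3}\big)>12.7\sqrt{\tau L}.
\end{equation*}
For $N\geq M_*$ and $k_1R\geq1$, Eq.~(\ref{main}) bounds the same quantity by $4.3+10\sqrt{\tau L}<12.1\sqrt{\tau L}$. This contradiction proves Eq.~(\ref{width}).

The exponent $-2$ cannot be improved. By symmetry, a regular polygon has $b_j=(N-1)z_j/2R^2$, so it remains a regular polygon under Eq.~(\ref{pv}). In Eq.~(\ref{E}) the mean square is at least the squared mean, which gives $E\geq\pi N^2J_0^2(kR)/k$ and
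\begin{equation}\label{ring}
A(q)\geq\frac{\pi N^2q}{2}\big[J_0^2(qR)+J_1^2(qR)\big]\simeq\frac{N^2}{R}
\end{equation}
for $qR\gg1$. For $t\geq t_0$, this matches Eq.~(\ref{main}) up to a numerical factor throughout $1\ll qR\ll N$. The example also shows that the smoothing into a uniform disc predicted by continuum theory \cite{Stockdale} does not hold for every solution, so it could not have been used to obtain our bound.

We turn to the proof of Eq.~(\ref{tail}), which uses the standard covering, density and tangent theorems for measures \cite{Mattila}. Let $S(x,r)$ be the closed disc of center $x$ and radius $r$. Write $W_S$ for $W[c]$ when $c$ is the indicator function of a disc $S$. For disjoint discs, Eq.~(\ref{mel}) gives $\sum_iW_{S_i}\leq W$. If $S(x,r)$ contains $m$ vortices, Eq.~(\ref{cs}) gives $W_S\geq m(m-1)^2/4r^2$. We apply this to finitely many disjoint discs, slightly enlarged, and let $N\to\infty$ before removing the enlargement. The result, which then extends to countably many discs, is
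\begin{equation}\label{pack}
\sum_i\frac{\nu(S_i)^3}{r_i^2}\leq4D .
\end{equation}
Define $\Theta(x)=\sup_r\nu(S(x,r))/r$. Each point with $\Theta>T$ is the center of a disc with $\nu(S)\leq\nu(S)^3/T^2r^2$. The Besicovitch covering theorem and Eq.~(\ref{pack}) then bound the measure of these points by a constant times $D/T^2$. Thus $\Theta$ is integrable with respect to $\nu$, and $\nu$ has no atoms.

The function $\varrho^{-2}$, set to zero when two points coincide, is nonnegative and lower semicontinuous. Equation (\ref{mel}) therefore gives $\iiint\varrho^{-2}d\nu\,d\nu\,d\nu\leq6D$. Let $\Gamma_n$ be the set on which $\limsup_{r\to0}\nu(S(x,r))/r$ lies in $[1/n,n]$. On $\Gamma_n$ the measure $\nu$ is bounded above and below by constant multiples of length (one-dimensional Hausdorff measure). So $\Gamma_n$ has finite length and $\iiint_{\Gamma_n^3}\varrho^{-2}ds\,ds\,ds<\infty$. The David-L\'eger theorem \cite{Leger} states that a Borel set with these two properties is rectifiable. Hence $\Gamma=\bigcup_n\Gamma_n$ is rectifiable, and $\nu=\lambda\,ds$ on it. At $\nu$-almost every $x\in\Gamma$, magnifications of $\nu$ converge to a straight line of uniform strength $\lambda(x)$, and in particular $\nu(S(x,r))/r\to2\lambda(x)$. Outside $\Gamma$ this ratio tends to zero $\nu$-almost everywhere. This is the stated decomposition.

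At fixed $q$, weak convergence shows that $A/N^2$ and $\Phi/N^2$ tend to the corresponding quantities $A_\nu$ and $\Phi_\nu$ of the measure $\nu$. They obey Eq.~(\ref{lap}) without the self-term $N$, and
\begin{equation*}
q\,\Phi_\nu(q)=\int\!d\nu(x)\int_0^\infty\frac{\nu(S(x,r))}{r}\,\frac{q^3r^2}{2}e^{-q^2r^2/4}dr .
\end{equation*}
The kernel in $r$ has total weight $\sqrt\pi$ and concentrates at $r=0$ as $q\to\infty$. Dominated convergence, with majorant $\sqrt\pi\,\Theta$, gives $q\Phi_\nu\to2\sqrt\pi\int_\Gamma\lambda^2ds$. Karamata's Tauberian theorem \cite{Feller} states that, for $f\geq0$, the limit $q^{-1}\int_0^\infty f e^{-k^2/q^2}dk\to C$ implies $q^{-1}\int_0^qf\,dk\to2C/\sqrt\pi$. Applied to Eq.~(\ref{lap}), it gives $A_\nu\to2\pi\int_\Gamma\lambda^2ds$, which is the equality in Eq.~(\ref{tail}).

For the optimal constant, let $S$ be a disc whose boundary has $\nu$-measure zero, let $c$ be its indicator, and let $X$ be a Lipschitz field. We expand $\sum_jc_j|b_j^c-NX(z_j)|^2\geq0$ and use Eq.~(\ref{vir}). This gives $\liminf W_S/N^3\geq Q_S$, where
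\begin{align*}
Q_S={}&\iint_{S\times S}\frac{[X(y)-X(y')]\cdot(y-y')}{|y-y'|^2}\,d\nu(y)\,d\nu(y')\\
&-\int_S|X|^2d\nu .
\end{align*}
The limit is justified because the kernel is bounded and is discontinuous only on the diagonal, which has measure zero. At a point $x\in\Gamma$ with unit tangent $\hat e$, take $S=S(x,r)$ and $X(y)=\lambda(x)\,\hat e\,h(\hat e\cdot(y-x)/r)$ with $h$ Lipschitz. As $r\to0$,
\begin{equation*}
\frac{Q_S}{r}\to\lambda^3(x)\int_{-1}^1(2gh-h^2)\,du,\qquad g(u)=\ln\frac{1+u}{1-u}.
\end{equation*}
Letting $h$ approximate $g$ in the mean square brings the integral arbitrarily close to $\int_{-1}^1g^2du=2\pi^2/3$. Recall that $\nu(S)/r\to2\lambda(x)$. For any $\delta>0$ and $T<\infty$, Lebesgue's differentiation theorem then shows that $\nu$-almost every point of $\Gamma$ is the center of arbitrarily small discs with
\begin{equation*}
Q_S\geq\Big(\frac{\pi^2}{3}-\delta\Big)\int_{S\cap\Gamma}\min(\lambda^2,T)\,d\nu .
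\end{equation*}
By the Vitali covering theorem, a disjoint family of such discs covers $\nu$-almost all of $\Gamma$, and for this family $\sum_iQ_{S_i}\leq D$. Letting $\delta\to0$ and $T\to\infty$, we find
\begin{equation}\label{cube}
\int_\Gamma\lambda^3ds\leq\frac{3D}{\pi^2}.
\end{equation}
The same factor $\pi^2/3$ occurs in an identity of Tolsa and Verdera for the Cauchy transform of continuous measures \cite{TV}. Since $\int_\Gamma\lambda\,ds\leq1$, the Cauchy-Schwarz inequality gives $\int_\Gamma\lambda^2ds\leq\sqrt{3D}/\pi$, which completes the proof of Eq.~(\ref{tail}). Equality holds for equally spaced vortices on a segment of length $\ell$. There the triangle terms vanish and $W\leq\pi^2N^3/3\ell^2$, so one may take $D=\pi^2/3\ell^2$, while $\lambda=1/\ell$.

The same inequality also limits the inverse transfer of energy, even for $\gamma=0$. The interaction energy above the wave number $q$ is
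\begin{align}
H_>(q)&=\int_0^\infty\Big[E(k)-\frac{\pi N}{k}\Big]\big(1-e^{-k^2/q^2}\big)dk\nonumber\\
&=\pi\int_q^\infty\Phi(p)\,\frac{dp}{p},
\end{align}
as follows from $1-e^{-k^2/q^2}=\int_q^\infty2k^2p^{-3}e^{-k^2/p^2}dp$ and Eq.~(\ref{lap}). Thus $0\leq H_>(q)\leq\pi B/q$. The energy of the larger scales is $H_<=H-H_>$, and $H$ never increases. Therefore, at all times,
\begin{equation}\label{gain}
H_<(q,t)-H_<(q,0)\leq H_>(q,0)\leq\pi B(0)/q .
\end{equation}
For a regular ring the right side is below $5.2\,N^2/qR_0$, and by continuity the same holds for small enough perturbations of it. The net gain of the scales larger than $1/q$ falls off at least as $1/q$. In an inverse cascade fed from small scales, it would be the same for every $q$ in the inertial range. Clusters may well merge, as seen in Ref.~\cite{Santos}, but they can only pass on the energy stored in the initial sheet.

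In the context of forced 2D quantum turbulence, Kolmogorov ranges have been reported for mixtures of vortices and antivortices \cite{Reeves,Skaugen17}. They do not conflict with our result, because the positivity in Eq.~(\ref{mel}) needs a single sign. For example, three vortices on an equilateral triangle with an antivortex at its center are stationary, and dissipate nothing, at any size. For the giant vortex, our result suggests a different reading of the observed slope. The sum of a sheet spectrum $N^2/Rk^2$ and the self-terms $\pi N/k$ has local slope $-5/3$ at $k=N/2\pi R$. With $\kappa=40$ and $\xi\approx0.11$ as in Ref.~\cite{Santos}, and $R$ near the core radius $\kappa\xi/\sqrt2\approx3$, this lies at $k\xi\approx0.2$. This estimate is heuristic. An accidental $k^{-5/3}$ at the crossover between $k^{-1}$ and $k^{-3}$ is discussed in Ref.~\cite{Skaugen16}, and Ref.~\cite{Review} stresses that a power law alone does not establish a cascade.

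The ultraviolet part of the spectrum is unaffected. In the description of Ref.~\cite{Bradley}, finite cores multiply Eq.~(\ref{E}) by a form factor between $0$ and $1$ that decays as $(k\xi)^{-2}$. This produces the $k^{-3}$ law and preserves Eqs.~(\ref{inst}), (\ref{main}) and (\ref{width}). Near the center of a harmonic trap, the leading correction is a uniform precession at frequency $\Omega$, which replaces $b_j$ by $b_j+\Omega z_j$. The substitution $z_j=e^{(i+\gamma)\Omega t}y_j$ with the new time $(1-e^{-2\gamma\Omega t})/2\gamma\Omega$ restores Eq.~(\ref{pv}) exactly, so all our results apply to the $y_j$.

The scope of these results should be kept in mind. Equation (\ref{pv}) omits the splitting stage, sound, and the edge of the cloud, and we have not proved the bounds for the full dGPE. Equation (\ref{width}) weakens when $t\ll t_0$, or when the range holds a vanishing share $\varphi$ of the energy. Identifying $\gamma$ with the damping $10^{-3}$ of Ref.~\cite{Santos} gives $t_0\approx250$, comparable to the duration $t=200$ of those runs. However, our constants are too generous to decide a fitted slope at $\kappa=40$. What they settle is the behavior as the charge increases.

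We have shown that the vortices left by a giant vortex obey a sharp $k^{-2}$ bound whose amplitude is fixed by the frictional dissipation, and that for large charge only vortex sheets can produce a tail this shallow. On the friction time scale, increasing the charge cannot give an energy-containing Kolmogorov range of growing width. Equations (\ref{inst}) and (\ref{key}) involve only the vortex positions, so they also hold for forced same-signed systems and can be evaluated on single images of a condensate. Extending them to the compressible splitting stage remains an open problem.

\end{document}
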